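\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\begin{center}
\LARGE \bf Exact energy spectra, integrability and chaos of spinning particles
around spinning strings in Einstein-Cartan gravity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
A constant of motion not generated by a Killing vector is used to solve the
pole-dipole equations in the field of a spinning string in Einstein-Cartan (EC)
gravity. The solution is exact in the spin and covers non-planar orbits, every
spin direction and arbitrary radial profiles of mass and spin. The bound orbits
are shown to fill an explicit energy band embedded in the continuum of open
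orbits, and the spin-spin splitting is obtained in closed form. The energies of
planar circular orbits are also found for every connection on the line through
the Cartan and Levi-Civita connections. On this line the EC coupling is the only
one that is integrable for all strings. For each of the others, including the
Mathisson-Papapetrou-Dixon equations, the Soleng string with a thin smooth edge
carries a Smale horseshoe for all sufficiently small nonzero spins.
\end{abstract}

\newpage
\section{Introduction}

The search for observable effects of torsion has motivated the study of test
particles near spinning strings, whose EC geometry was worked out by Soleng
\cite{Soleng}, Tod \cite{Tod}, Letelier \cite{Letelier} and \"Ozdemir
\cite{Ozdemir}. Garcia de Andrade \cite{GdA} applied the Killing constants of the
exterior metric to planar orbits of classical spinning particles. He reported a
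continuous spectrum for open orbits and a spin-spin energy shift for circular
ones, and he proposed looking for chaos of the kind found numerically near black
holes by Suzuki and Maeda \cite{SM}. The Killing constants, however, are too few
to determine a general orbit.

Several related problems are understood. Zalaquett, Hojman and Asenjo \cite{ZHA}
solved exactly the planar motion of a top in the G\"odel universe and in other
Riemannian backgrounds. For non-planar motion R\"udiger \cite{Rudiger} built
additional invariants from Killing-Yano tensors. In general these are conserved
only to first order in the spin (see also \cite{BS}). Ramond, Isoyama and Druart
\cite{Ramond} proved integrability under Killing-Yano symmetry at first order,
and at second order for a particular quadrupole coupling. Two magnetic analogies
are also known. Geodesics of G\"odel-type metrics obey a Lorentz force law in
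which the vorticity is the field \cite{DFS}, and Cox and Levi \cite{CL} showed
that a Newtonian disk spinning on a surface obeys one in which the Gaussian
curvature is the field.

In this paper we determine the spectrum in the whole spacetime, core included,
without assuming planar motion and without expanding in the spin. We also answer
the question about chaos. Section 2 derives exact evolution equations for a
family of couplings which contains both the Cartan and the Riemannian one.
Section 3 shows that for the Cartan coupling the two magnetic analogies combine
into an exact law. This gives the general solution, the band of bound energies
(\ref{band}) and the spin-spin splitting (\ref{split}). Section 4 gives the
energies of planar circular orbits for every coupling and corrects the energy
shift of \cite{GdA}. Section 5 proves that every coupling other than the Cartan
one leads to chaos. The proof uses Melnikov's method \cite{GH}, which Kao and Cho
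\cite{KC} applied to spinning particles near a Schwarzschild black hole.

\section{Conserved quantities in the spacetime of a spinning string}

We use signature $(-+++)$ and units in which $8\pi G$ and the speed of light are
one. Let $\nabla$ be a metric connection with torsion $T^\nabla$ and curvature
$R^\nabla(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The pole-dipole equations of
Hehl, Trautman and Hojman \cite{HTH} for the velocity $v=dx/d\tau$, the momentum
$p$ and the spin tensor $\Sp$, with the Tulczyjew-Dixon condition, are
\begin{equation}
Y\cdot\nabla_v p=p\cdot T^\nabla(Y,v)-\langle \Sp,R^\nabla(Y,v)\rangle
\quad\mbox{for all }Y,
\label{mom}
\end{equation}
\begin{equation}
\nabla_v\Sp=p\wedge v,\qquad \Sp^{ab}p_b=0 .
\label{spin}
\end{equation}
Here $(X\wedge Y)^{ab}=X^aY^b-X^bY^a$ and
$\langle\Sp,A\rangle=\frac12\Sp^{ab}A_{ab}$. The mass $m$ and the spin $S$, given
by $m^2=-p\cdot p$ and $S^2=\frac12\Sp^{ab}\Sp_{ab}$, are constant. We put
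$u=p/m$ and $\ep=S/m$, and fix $\tau$ by $u\cdot v=-1$. The derivative of the
condition $\Sp^{ab}p_b=0$ then gives
\begin{equation}
v^a=u^a-m^{-2}\,\Sp^{ab}\nabla_v p_b .
\label{vel}
\end{equation}

The spinning string is described by the orthonormal coframe
\begin{equation}
\theta^0=dt+a(r)\,d\phi,\quad \theta^1=dr,\quad \theta^2=f(r)\,d\phi,\quad
\theta^3=dz,
\end{equation}
with dual frame $e_a$, and by the Cartan connection $D$ whose only connection
form is $\omega^1{}_2=-f'd\phi$. Let $j$ be the quarter turn of the transverse
plane, so that $je_1=e_2$, $je_2=-e_1$ and $je_0=je_3=0$. The structure equations
give
\begin{equation}
T(X,Y)=\sigma\,(jX\cdot Y)\,e_0,\qquad R(X,Y)=-\lambda\,(jX\cdot Y)\,j,
\label{TR}
\end{equation}
\begin{equation}
a'=\sigma f,\qquad f''=-\lambda f ,
\label{field}
\end{equation}
with $a(0)=f(0)=0$ and $f'(0)=1$ on a regular axis. By the EC equations,
$\sigma(r)$ is the spin density, and $\lambda(r)$ is both the energy density and
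the axial tension \cite{Soleng,Tod,Ozdemir}. We take $\sigma$ and $\lambda$ to be
smooth even functions which vanish outside a core, and we assume $f'>0$
everywhere. Outside the core $a$ is constant and $f'=1-\mu/2\pi$, where $\mu$ is
the mass per unit length. Soleng's string is the limiting case in which $\sigma$
and $\lambda>0$ are constant for $r<R$ and zero for $r>R$. Its exterior, with
$a=\sigma\mu/2\pi\lambda$, is the metric used in \cite{GdA}.

Now define the skew operators
\begin{equation}
c(X)Y=-\tfrac12\left[(jX\cdot Y)\,e_0+Y^0\,jX+X^0\,jY\right]
\label{c}
\end{equation}
and the family of metric connections
\begin{equation}
\nabla=D+K,\qquad K=g\,\sigma\,c,\qquad g\in\mathbb{R}.
\label{family}
\end{equation}
Since $c(X)Y-c(Y)X=-(jX\cdot Y)e_0$, the torsion of $\nabla$ is $(1-g)T$. Thus
$g=0$ is the EC coupling of intrinsic spin. The value $g=1$ gives the Levi-Civita
connection and the Mathisson-Papapetrou-Dixon equations, which govern a rotating
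body without intrinsic spin \cite{YS}.

The equations simplify when written for the covector
\begin{equation}
P(Y)=p\cdot Y-g\sigma h(Y),\qquad h(Y)=\langle\Sp,c(Y)\rangle .
\end{equation}
To see this, use
\begin{align*}
T^\nabla(Y,v)&=T(Y,v)+K(Y)v-K(v)Y,\\
R^\nabla(Y,v)&=R(Y,v)+(D_YK)(v)-(D_vK)(Y)+K(T(Y,v))+[K(Y),K(v)].
\end{align*}
If $Y$ is $D$-parallel along the orbit, (\ref{spin}) gives
\[
\frac{d}{d\tau}\langle\Sp,K(Y)\rangle
=p\cdot K(Y)v+\langle\Sp,(D_vK)(Y)+[K(v),K(Y)]\rangle .
\]
Subtracting this from (\ref{mom}) leaves
\[
(D_vP)(Y)=P(T(Y,v))-\langle\Sp,R(Y,v)+(D_YK)(v)\rangle .
\]
The tensors $e_0$, $e_3$, $j$ and $c$ are $D$-parallel. With $E=-P(e_0)$ and
$\langle\Sp,j\rangle=-\Sp^{12}$ we therefore obtain
\begin{equation}
(D_vP)(Y)=F\;Y\cdot jv-g\,h(v)\,d\sigma(Y),\qquad F=E\sigma+\lambda\,\Sp^{12}.
\label{P}
\end{equation}
In the same way (\ref{spin}) and the identity $[j,c(X)]=c(jX)$ give
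\begin{equation}
\dot\Sp^{12}=-P(jv),
\label{S12}
\end{equation}
where a dot denotes $d/d\tau$. The three Killing constants are
\begin{equation}
E=p^0+g\sigma h(e_0),\qquad k=p_3,\qquad J=-aE+fP(e_2)+f'\,\Sp^{12}.
\label{killing}
\end{equation}
Indeed, $E$ and $k$ are constant by (\ref{P}) with $Y=e_0,e_3$. For $J$ one
combines $\frac{d}{d\tau}[fP(e_2)]=fFv_1+f'P(jv)$ with (\ref{field}) and
(\ref{S12}).

It remains to describe the direction of the spin. Introduce a transverse rapidity
$\rho$, an axial rapidity $\eta$ and an angle $\alpha$ through
\begin{equation}
\begin{aligned}
u&=\cosh\rho\;U+\sinh\rho\;\bt, & \bb&=\sinh\rho\;U+\cosh\rho\;\bt,\\
U&=\cosh\eta\;e_0+\sinh\eta\;e_3, & \bz&=\sinh\eta\;e_0+\cosh\eta\;e_3,\\
\bt&=\cos\alpha\;e_1+\sin\alpha\;e_2, & \bn&=j\bt .
\end{aligned}
\end{equation}
The vectors $(\bb,\bn,\bz)$ form an orthonormal basis of the rest space of $u$.
Hence, for a unit vector $s=(s_b,s_n,s_z)$,
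\begin{equation}
\Sp=S\,(s_b\,\bn\wedge\bz+s_n\,\bz\wedge\bb+s_z\,\bb\wedge\bn),\qquad
\Sp^{12}=Ss_z\cosh\rho .
\label{s}
\end{equation}
From (\ref{c}) we find $h(X)=S\,\ell(X)\cdot s$, where
\begin{equation}
\begin{gathered}
\ell_b(X)=-\tfrac12\sinh\eta\;X\cdot\bt,\qquad
\ell_n(X)=-\tfrac12\sinh\eta\sinh\rho\;X\cdot\bn,\\
\ell_z(X)=\tfrac12\left(\sinh\rho\cosh\eta\;X\cdot\bt+\cosh\rho\;X^0\right).
\end{gathered}
\label{ell}
\end{equation}
By (\ref{spin}), the projection of $\nabla_v\Sp$ on the rest space vanishes. The
angular velocity of the triad is
$w=(\bz\cdot\nabla_v\bn,\ \bb\cdot\nabla_v\bz,\ \bn\cdot\nabla_v\bb)$, so that
with $D_v\bt=\Omega\,\bn$ we have
\begin{equation}
\dot s=s\times w,\qquad
w=(0,\,-\dot\eta\sinh\rho,\ \Omega\cosh\rho)-g\sigma\,\ell(v).
\label{prec}
\end{equation}
All these relations are exact.

\section{Energy Band and Spin-Spin Splitting for General Orbits}

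In this section we take the EC coupling $g=0$ and compute the spectrum of all
orbits. Now $p^0=E$ and $p_3=k$, so $\rho$ and $\eta$ are constant. In terms of
$\beta=\tanh\rho$,
\begin{equation}
E=\frac{m\cosh\eta}{\sqrt{1-\beta^2}},\qquad k=E\tanh\eta .
\label{E}
\end{equation}
Equation (\ref{P}) becomes $D_vp=F\,jv$. This force is purely transverse, so the
transverse part of (\ref{vel}) involves no spin component except $\Sp^{12}$. It
reads
\begin{equation}
\Delta\,v_\perp=u_\perp,\qquad \Delta=1+m^{-2}F\,\Sp^{12}.
\label{Delta}
\end{equation}
If $u_\perp\neq0$, this forces $\Delta\neq0$ and makes $v_\perp$ parallel to
$p_\perp$. In every case $p\cdot jv=0$. By (\ref{S12}) and (\ref{s}),
\emph{the spin component $s_z$ is an exact constant of motion}. It is the
analogue of R\"udiger's linear invariant for the parallel two-form
$\theta^1\wedge\theta^2$.

It follows that $F=mB\cosh\rho$ and $\Delta=1+\ep s_zB\cosh^2\rho$, where
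\begin{equation}
B(r)=\sigma(r)\cosh\eta+\ep s_z\,\lambda(r)
\label{B}
\end{equation}
is a fixed function of position. The vector $v-u$ is orthogonal to $u$, and by
(\ref{vel}) its length is at most $\ep|B|\cosh\rho\sinh\rho/|\Delta|$. Since
$\cosh\rho\,(\cosh\rho+\sinh\rho)=1/(1-\beta)$, the condition
\begin{equation}
\beta+\ep\max|B|<1
\label{adm}
\end{equation}
guarantees that $\Delta>0$ and that the worldline is timelike. We assume it for
the rest of this section.

For $\beta=0$ the transverse position is fixed. For $\beta>0$, let $l$ be arc
length in the transverse metric $dr^2+f^2d\phi^2$, so that
$\dot l=\sinh\rho/\Delta$. Then $D_vp=F\,jv$ says that the transverse path has
geodesic curvature
\begin{equation}
\kappa=B/\beta .
\label{kappa}
\end{equation}
The particle moves exactly like a charge in the magnetic field $B$. Explicitly,
\begin{equation}
\frac{dr}{dl}=\cos\alpha,\qquad
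\frac{d\alpha}{dl}=\kappa-\frac{f'}{f}\sin\alpha,\qquad
\frac{d\phi}{dl}=\frac{\sin\alpha}{f}.
\label{planar}
\end{equation}
The angular momentum is $J=m\cosh\rho\,(L+\ep s_z)$, with
\begin{equation}
L=\beta f\sin\alpha-\Phi(r),\qquad
\Phi=\int_0^rBf\,dr=a\cosh\eta+\ep s_z(1-f').
\label{L}
\end{equation}
Therefore
\begin{equation}
\left(\frac{dr}{dl}\right)^2=1-\left(\frac{L+\Phi}{\beta f}\right)^2 .
\label{radial}
\end{equation}
By (\ref{prec}), the spin turns about its $z$ axis through the angle
$-\cosh\rho\int\kappa\,dl$, and $t$ and $z$ then follow by integrating
(\ref{vel}). Thus \emph{for the EC coupling the motion is integrable by
quadratures, for every profile and every spin direction}. It consists of a radial
motion with one degree of freedom which drives a rigid rotation of the spin, so
it is not chaotic.

To find the spectrum, put
\begin{equation}
V=\max_{r\ge0}\ \frac{|B(r)|\,f(r)}{f'(r)} .
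\label{V}
\end{equation}
By (\ref{planar}), an orbit of constant radius $r>0$ with $\beta>0$ exists
exactly when $\beta=|B|f/f'$ at that radius. The function $|B|f/f'$ is continuous
and vanishes on the axis. Hence every $\beta$ in $(0,V]$ belongs to a bound
orbit.

Suppose instead that $\beta>V$. The functions $\beta f\pm\Phi$ vanish on the axis
and have derivatives at least $(\beta-V)f'>0$. The radii allowed by
(\ref{radial}) are those with $\beta f-\Phi\ge L$ and $\beta f+\Phi\ge-L$, so
they form a half-line. In its interior $dr/dl\neq0$. Its endpoint is a simple
turning point if $L\neq0$, and is the axis, which the orbit crosses, if $L=0$.
Every orbit therefore comes from infinity and returns there. Finally, straight
lines which miss the core exist for every $\beta>0$.

With (\ref{E}) we have proved the following. \emph{Fix $\eta$ and $s_z$. In the
range (\ref{adm}), open orbits exist at every energy $E>m\cosh\eta$, and bound
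orbits exist if and only if $\beta\le V$. In particular, if $V+\ep\max|B|<1$, the
energies of the bound orbits fill exactly the band}
\begin{equation}
m\cosh\eta\ \le\ E\ \le\ \frac{m\cosh\eta}{\sqrt{1-V^2}} .
\label{band}
\end{equation}
\emph{The circular or helical orbit of radius $r$ has the energy}
\begin{equation}
E(r)=m\cosh\eta\left[1-\frac{f^2}{f'^2}
\Big(\sigma\cosh\eta+\frac{Ss_z}{m}\lambda\Big)^2\right]^{-1/2}.
\label{Er}
\end{equation}

Let $E_\uparrow$ and $E_\downarrow$ be the values of (\ref{Er}) for $s_z=1$ and
$s_z=-1$. They obey the exact relation
\begin{equation}
\frac1{E_\downarrow^2}-\frac1{E_\uparrow^2}
=\frac{4\,S\,\sigma\,\lambda}{m^3\cosh\eta}\,\frac{f^2}{f'^2}.
\label{split}
\end{equation}
The right side is bilinear in the spin of the particle and the spin density of
the string, so this is the spin-spin splitting. Where $\lambda>0$, parallel spins
have the higher energy.

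The equations for $g=0$ contain no derivatives of $\sigma$ or $\lambda$, so the
argument also applies to Soleng's string. The maximum in (\ref{V}) is then a
supremum, approached as $r\to R$ from inside. There
$f=\sin(\sqrt\lambda\,r)/\sqrt\lambda$ and $\cos(\sqrt\lambda R)=1-\mu/2\pi$. The
upper edge of the band and its splitting are given by
\begin{equation}
V^2=\frac{(\sigma\cosh\eta+\ep s_z\lambda)^2}{\lambda}\,Q,\qquad
\frac1{E_\downarrow^2}-\frac1{E_\uparrow^2}=\frac{4S\sigma Q}{m^3\cosh\eta},
\label{soleng}
\end{equation}
where $Q=(1-\mu/2\pi)^{-2}-1$.

For an arbitrary core contained in $r\le R$, integration of $|B|f\le Vf'$ gives
\begin{equation}
V\ \ge\ \frac{|2\pi a(R)\cosh\eta+\mu\,\ep s_z|}{2\pi f(R)} .
\end{equation}
The total spin, the mass and the circumference of the string thus fix a minimum
width of the band, whatever the interior.

\section{Energy Shift for Planar Orbits with Arbitrary Coupling}

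We now allow any $g$, including the Riemannian value $g=1$, and consider orbits
with $\eta=0$ and spin along the string. These conditions are preserved because
of the symmetry $z\to-z$. In this section we put $s_z=1$ and let $S$ take either
sign. We define
\begin{equation}
m_\pm(r)=m\pm\tfrac12\,gS\sigma(r)
\end{equation}
and assume that both are positive. Equations (\ref{killing}) and (\ref{ell}) give
\begin{equation}
E=m_+\cosh\rho,\qquad P(\bt)=m_-\sinh\rho,\qquad P(\bn)=0 .
\end{equation}

On a circular orbit $v_1=0$ and $v_2\neq0$. Then $\rho$ and $\Sp^{12}$ are
constant, and (\ref{S12}) gives $P(e_1)=0$. We may therefore take $\bt=e_2$ and
$\bn=-e_1$, with $\beta=\tanh\rho$ of either sign and $\Omega=v_2f'/f$. The $\bn$
component of (\ref{P}) and the $\bb$ component of (\ref{vel}) are
\begin{align}
\left[(fm_-)'\beta-f(\sigma m_++\lambda S)\right]v_2&=f\,m_+'\,v^0,\\
\left(fm_-+Sf'\beta\right)v_2&=f\,m_+\,\beta\,v^0 .
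\end{align}
Apart from the normalization of $v$, the remaining equations hold identically.
Eliminating $v$, we find that \emph{every planar circular orbit with aligned spin
has the energy $E=m_+/\sqrt{1-\beta^2}$, where $\beta$ solves the quadratic
equation}
\begin{equation}
m_+\beta\left[(fm_-)'\beta-f(\sigma m_++\lambda S)\right]
=m_+'\left(fm_-+Sf'\beta\right).
\label{quad}
\end{equation}
Conversely, each root with $|\beta|<1$ for which $v$ is timelike gives an orbit
of constant radius. Inside Soleng's string $m_\pm'=0$, and the nonzero root gives
\begin{equation}
E=m_+\left[1-\frac{\tan^2(\sqrt\lambda\,r)}{\lambda}\,
\frac{(\sigma m_++\lambda S)^2}{m_-^2}\right]^{-1/2}.
\label{Eg}
\end{equation}
For $g=0$ this agrees with (\ref{Er}). As $r\to0$ the two spin orientations are
separated by $|gS\sigma|$. This contact term is present for a gyroscope and
absent for the EC coupling.

Equation (\ref{quad}) replaces the quadratic equation of \cite{GdA}, which comes
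from the exterior mass-shell condition with $p^r=0$. That condition also holds at
the closest approach of an open orbit, so it does not make the orbit circular.
Outside the core (\ref{quad}) reduces to $\beta^2=0$. There are therefore no
exterior circular orbits for any coupling, and the spin-spin shift belongs to
orbits inside the core.

\section{Chaos for Non-Planar Orbits}

In this section we show that the integrability found for $g=0$ fails for every
$g\neq0$. The equations now contain $\sigma'$, so we smooth the edge of Soleng's
string:
\begin{equation}
\sigma=\sigma_0\,\chi(x),\qquad \lambda=\lambda_0\,\chi(x),\qquad
x=(r-R)/\delta .
\label{edge}
\end{equation}
Here $\sigma_0,\lambda_0>0$ and $\sqrt{\lambda_0}R<\pi/2$. The function $\chi$ is
any smooth function with $\chi=1$ for $x\le0$, $\chi=0$ for $x\ge1$, and
$\chi'<0$ in between.

Fix $m$, $E=m\cosh\rho\cosh\eta$ and $k=m\cosh\rho\sinh\eta$. From now on $\rho$
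and $\eta$ denote these constants. By (\ref{killing}) the instantaneous
rapidities differ from them by $O(\ep)$. We assume
\begin{equation}
\eta\neq0,\qquad \rho>0,\qquad
\kappa_0:=\sigma_0\cosh\eta\coth\rho\ >\
\kappa_R:=\sqrt{\lambda_0}\cot(\sqrt{\lambda_0}R).
\label{hyp}
\end{equation}
The last inequality says that $\tanh\rho<V$ for the spinless Soleng band.

After the coordinates $t,\phi,z$ are removed, the variables are $(r,\alpha)$ and
the unit vector $s$. The pair $(r,\alpha)$ are polar coordinates on a smooth
plane, because rotations about the axis act freely on unit transverse vectors.
Equation (\ref{vel}) is a linear system for $v$ which reduces to $v=u$ at
$\ep=0$. Hence, for fixed $\delta$, the reduced flow depends smoothly on $\ep$
near $\ep=0$.

\paragraph{The flow at $\ep=0$.}
Here $(r,\alpha)$ obeys (\ref{planar}) with $\kappa=\kappa_0\chi$ and
$\dot l=\sinh\rho$, and $\Omega=\sigma\cosh\rho\cosh\eta$. Equation (\ref{prec})
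gives $w=\sigma\,d$, with the constant vector
\begin{equation}
\begin{aligned}
d&=(0,0,\cosh\eta\cosh^2\rho)-g\,\ell(u)\\
&=\Big(\tfrac g2\sinh\eta\sinh\rho,\ 0,\
\cosh\eta\,\big[1-\tfrac g2+(1-g)\sinh^2\rho\big]\Big).
\end{aligned}
\label{d}
\end{equation}
Its first component $d_b$ is nonzero. With $\hat d=d/|d|$ and $\hat n=(0,1,0)$
write
\begin{equation}
s=I\,\hat d+\sqrt{1-I^2}\,\big(\cos\psi\;\hat n+\sin\psi\;\hat n\times\hat d\big).
\end{equation}
Then $\dot I=0$ and $\dot\psi=\sigma(r)|d|$.

To find a homoclinic orbit, put $\alpha=\pi/2+\sqrt\delta\,y$ and
$l=\sqrt\delta\,\zeta$. For bounded $x,y$, equations (\ref{planar}) become a
system smooth in $\delta$,
\begin{equation}
\frac{dx}{d\zeta}=-y+O(\delta),\qquad
\frac{dy}{d\zeta}=\kappa_0\chi(x)-\kappa_R+O(\delta).
\label{layer}
\end{equation}
At $\delta=0$ it has a saddle at $(x_*,0)$, where $\kappa_0\chi(x_*)=\kappa_R$
and $0<x_*<1$. The inward separatrices reach $x=0$ with
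$y^2=2\int_0^{x_*}(\kappa_0\chi-\kappa_R)\,dx>0$. For small $\delta$ the saddle
persists at $\alpha=\pi/2$ and $r_c=R+\delta x_c$, with $x_c\to x_*$. Its inward
separatrices cross $r=R$ at an angle $O(\sqrt\delta)$. They approach the saddle
exponentially in $\zeta$, uniformly in $\delta$.

In $r<R$ the path is an arc of a circle of geodesic curvature $\kappa_0$ on a
sphere of curvature $\lambda_0$. It returns to $r=R$ with $\alpha$ replaced by
$\pi-\alpha$. By the symmetry $(\alpha,l)\to(\pi-\alpha,-l)$ of (\ref{planar}),
the unstable separatrix therefore joins the stable one. Call this homoclinic
orbit $\Gamma$, and put $\tau=0$ at its midpoint.

Since $\kappa_0>\kappa_R$, the interior arc tends as $\delta\to0$ to a full
circle tangent to $r=R$ from inside. Its length tends to
$2\pi(\lambda_0+\kappa_0^2)^{-1/2}$, and the phase $\psi$ gained along it tends
to
\begin{equation}
\Theta=\frac{2\pi\sigma_0|d|}
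{\sqrt{\lambda_0\sinh^2\rho+\sigma_0^2\cosh^2\rho\cosh^2\eta}} .
\label{Theta}
\end{equation}

\paragraph{The terms of first order in $\ep$.}
By (\ref{mom}) and (\ref{vel}), the first-order part of $v-u$ does not contain
$\sigma'$. The only first-order term of $D_vp$ which does is the covector
\[
g\sigma'\left[u_1\,h-h(u)\,\theta^1\right],
\]
coming from the derivatives of $K$ in $R^\nabla$. The other terms are polynomials
in $\sigma$ and $\lambda$. Thus (\ref{prec}) gives
\begin{equation}
\dot I=\ep H+O(\ep^2),\qquad
H=\sigma'(r)\,H_1(\alpha,s)+H_0(\sigma,\lambda,\alpha,s),
\label{H}
\end{equation}
where $H_0$ and $H_1$ are smooth and do not depend on $\delta$.

We need $H_1$ only at $\alpha=\pi/2$ and $I=0$. There $u_1=0$ and $e_1=-\bn$, so
the force above is $g\sigma'h(u)\,\bn$. It does not change the rapidities, and it
adds $\ep\sigma'\coth\rho\;g\,\ell(u)\cdot s$ to $w_z$. This contributes to
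$\dot I=\hat d\cdot(s\times w)$ with the factor $\hat d_bs_n=\hat d_b\cos\psi$.
By (\ref{d}), at $I=0$ we have
$g\,\ell(u)\cdot s=-\hat d_b\cosh\eta\cosh^2\rho\,\sin\psi$. Hence at these
points
\begin{equation}
H_1=-A\sin2\psi,\qquad
A=\tfrac12\,\hat d_b^{\,2}\cosh\eta\cosh^2\rho\coth\rho>0 .
\label{A}
\end{equation}

We also expand $J=J_0(r,\alpha)+\ep J_1+O(\ep^2)$. At fixed $E$, $k$ and $m$, the
first-order change of $|p_\perp|$ is $-g\sigma h(e_0)u^0/\sinh\rho$. At the
saddle $f'/f=\sigma\cosh\eta\coth\rho$, so (\ref{killing}) gives there
\begin{equation}
\ep J_1=-\frac{fg\sigma h(u)}{\sinh\rho}+f'Ss_z\cosh\rho
=\ep\,\frac{mf\sigma|d|}{\sinh\rho}\,I .
\label{J1}
\end{equation}

\paragraph{The splitting of the separatrices.}
Keep $\delta$ fixed. At $\ep=0$ the sphere $N_0$ of spin directions over the
saddle is invariant. The flow on it is a rigid rotation, and the normal
directions are hyperbolic. By Fenichel's theorems \cite{Fenichel}, such a compact
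manifold persists for small $\ep$ as an invariant sphere $N_\ep$, together with
its stable and unstable fibres. These objects depend on the base point and on
$\ep$ with any prescribed finite smoothness.

Let $J_c$ be the value of $J_0$ at the saddle. Since $dJ_0=0$ there, (\ref{J1})
shows that on $N_\ep$ the conserved function $(J-J_c)/\ep$ is a nonzero multiple
of $I$ up to $O(\ep)$. Its zero set is a closed curve near $I=0$ on which
$\dot\psi\neq0$, and so is a periodic orbit $\gamma_\ep$. For small $\ep\neq0$
the level $J=J_c$ is a regular three-manifold near $\gamma_\ep$, and $\gamma_\ep$
is hyperbolic in it.

The inward branches $W^u$ and $W^s$ of its unstable and stable manifolds are
unions of fibres. They are therefore smooth deformations of the cylinder
$\Gamma\times\{I=0\}$. On them write $I=\ep\,q^{u,s}+O(\ep^2)$, and on
$\gamma_\ep$ write $I=\ep\,q(\psi)+O(\ep^2)$. By (\ref{H}), $\dot q^{u,s}=H$
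along the unperturbed flow. Likewise $\sigma(r_c)|d|\,dq/d\psi=H_c(\psi)$, where
$H_c$ is the value of $H$ at the saddle for $I=0$. Moreover $q^u-q\to0$ as
$\tau\to-\infty$, and $q^s-q\to0$ as $\tau\to+\infty$. The difference
$M=q^u-q^s$ at $\tau=0$ is therefore
\begin{equation}
M(\psi_0)=\int_{-\infty}^{\infty}
\left[H-\frac{\sigma(r)}{\sigma(r_c)}\,H_c(\psi)\right]d\tau,\qquad
\psi=\psi_0+|d|\int_0^\tau\sigma\,d\tau ,
\label{M}
\end{equation}
where the integrand is evaluated along $\Gamma$ with $I=0$.

At the midpoint of $\Gamma$ we have $dJ_0\neq0$. So $(I,\psi)$ are coordinates on
a cross-section of the level $J=J_c$ there, and in it $W^u$ and $W^s$ are graphs
over $\psi$ which differ by $\ep M+O(\ep^2)$. By the implicit function theorem, a
simple zero of $M$ gives a transverse intersection for all small $\ep\neq0$.

We now evaluate (\ref{M}) for small $\delta$. On the two parts of $\Gamma$ with
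$r>R$, the integrand and its $\psi_0$ derivative are bounded by a constant times
$\delta^{-1}(|x-x_c|+|y|)$. This decays exponentially in $\zeta$, and
$d\tau=\sqrt\delta\,d\zeta/\sinh\rho$. These parts contribute $O(\delta^{-1/2})$.
On the interior arc $\sigma'=0$, so the term $H$ contributes $O(1)$. In the
remaining term $\sigma\,d\tau=d\psi/|d|$, and
$H_c=-A\sigma'(r_c)\sin2\psi+O(1)$ by (\ref{A}). Consequently, uniformly in
$\psi_0$ and together with the first derivative,
\begin{equation}
\lim_{\delta\to0}\,\delta\,M(\psi_0)
=\frac{A\,\chi'(x_*)}{|d|\,\chi(x_*)}
\int_{\psi_0-\Theta/2}^{\psi_0+\Theta/2}\!\sin2\psi\,d\psi
=\frac{A\,\chi'(x_*)}{|d|\,\chi(x_*)}\,\sin\Theta\,\sin2\psi_0 .
\label{limit}
\end{equation}
So $M$ has simple zeros for all small $\delta$, provided that $\sin\Theta\neq0$.

For $g=1$ this always holds. Indeed
\[
4|d|^2=\cosh^2\eta+\sinh^2\rho\sinh^2\eta<\cosh^2\rho\cosh^2\eta ,
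\]
and so $0<\Theta<\pi$. For $g\neq1$, $\Theta^2$ is a polynomial of degree two in
$\sinh^2\rho$ divided by one of degree one. It is then not constant, and for each
$\eta$ the function $\sin\Theta$ has finitely many zeros in any bounded interval
of $\rho$.

By the Smale-Birkhoff theorem \cite{GH}, a transverse homoclinic orbit of a
hyperbolic periodic orbit implies a horseshoe. This is a compact invariant set on
which an iterate of the return map is conjugate to a Bernoulli shift. We have
thus proved the following. \emph{Let $g\neq0$, let $\rho$ and $\eta$ satisfy
(\ref{hyp}), and suppose that $\sin\Theta\neq0$. The last condition is automatic
for $g=1$, and otherwise excludes only a discrete set of $\rho$. For every
sufficiently small $\delta$ there is an $\ep_0>0$ such that, whenever
$0<S/m<\ep_0$, the reduced motion on the string (\ref{edge}) has a horseshoe at
fixed $m$, $S$, $E$, $k$ and $J$. In particular it has positive topological
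entropy.} The orbits of the horseshoe are radially bound, and they are timelike
because $v=u+O(\ep)$.

\section{Discussions}

The same string gives regular motion for a particle with the EC coupling and
chaotic motion for an ordinary gyroscope. Within the family (\ref{family}), only
$g=0$ is integrable for all profiles. The reason is visible in (\ref{P}): for
$g=0$ the gradient of the spin density drops out and the force is purely
magnetic. When $\sigma=0$ all the couplings coincide, so Section 3 also solves
the Mathisson-Papapetrou-Dixon equations exactly on these static strings in
general relativity.

The results concern the pole-dipole equations (\ref{mom}) and (\ref{spin}), taken
as an exact dynamical system as in \cite{GdA,SM}. A spin-induced quadrupole would
enter at the same order as the separatrix splitting and has not been included.
Nor have we treated the semiclassical Dirac particle, whose spin couples only to
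the axial torsion \cite{Audretsch}. Chaos has been proved for thin edges. For a
broad profile with a homoclinic orbit, (\ref{M}) remains the criterion, but we
have not evaluated it.

The conservation of $s_z$ and the law (\ref{kappa}) use only (\ref{TR}) and the
parallelism of $e_0$, $e_3$ and $j$. They therefore hold for any cross-section
and for any number of parallel strings. The spectrum of such systems reduces to a
problem about magnetic flows on a surface, which is a natural next step.

\end{document}
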